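\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\qee}{\hfill\hspace{2pt}$\triangle$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newenvironment{remark}{\begin{rema}}{\qee\end{rema}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fV}{\mathfrak V}
\newcommand{\g}{\mathfrak g}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

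\begin{document}
\title[Higgs bundles on locally symmetric varieties]{Curve semistable principal Higgs bundles\\[6pt] on locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study principal Higgs bundles that are semistable after pullback to every curve, on quotients of bounded symmetric domains of rank at least two by irreducible lattices. On a compact quotient by a torsion-free lattice, we prove that the Higgs field sends all characteristic tangent vectors of each factor into a single nilpotent orbit. No assumption is made on Chern classes.

We then show that the conjecture of Bruzzo and Gra\~na Otero, which is false in general, holds for every reductive structure group on all smooth projective models of the noncompact quotients, and of many quotients by lattices with torsion. These include the Hilbert and Siegel modular varieties. In each dimension $n\ge 4$ we also construct a simply connected manifold with nef and big cotangent bundle on which the conjecture holds.
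\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Miyaoka's criterion \cite{Mi} expresses the semistability of a vector bundle on a curve as the nefness of a divisor class. In higher dimension the same nefness condition characterizes the semistable bundles with vanishing discriminant \cite{BH}. Bruzzo and Gra\~na Otero studied the corresponding question for a principal Higgs bundle $\fE=(E,\phi)$. They proved that if $\fE$ is semistable and $c_2(\Ad(E))=0$, then $\fE$ is \emph{curve semistable}, that is, its pullback to every smooth projective curve is semistable \cite[Thm.~4.7]{BG}. The converse became known as the Bruzzo--Gra\~na Otero conjecture. Manifolds on which it holds in all ranks are called \emph{Higgs varieties} \cite{BL}.

Manifolds with nef tangent bundle, K3 surfaces and simply connected Calabi--Yau manifolds are Higgs varieties \cite{BL,BLL,BC}. On an arbitrary manifold the conjecture holds in rank two \cite{BGH}, and in rank three for nilpotent Higgs fields \cite{BG3}. Recently Huang \cite{Hu} found a counterexample of rank four on a surface of general type, the symmetric square of a plane quintic. The problem is therefore to decide which manifolds are Higgs varieties. None of the Higgs varieties listed above is of general type.

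In this paper we consider quotients $\Gamma\bs\cD$, where $\cD$ is a bounded symmetric domain of rank at least two and $\Gamma$ is an irreducible lattice. For Higgs bundles with vanishing Chern classes one can pass to representations of $\Gamma$ and apply Margulis' theorems. Huang's example shows that a curve semistable Higgs bundle need not come from a representation. We prove that a good deal of rigidity survives nonetheless. When the quotient is compact and $\Gamma$ is torsion-free, the Higgs field takes all characteristic vectors of a given factor of $\cD$ into one nilpotent orbit (Theorem \ref{orbit}).

Our main result is Theorem \ref{main}. It says that \emph{if $\Gamma$ is not cocompact, or contains suitable torsion, then every projective manifold dominated by $\Gamma\bs\cD$ is a Higgs variety}. In fact the Higgs field of every curve semistable principal Higgs bundle on it is zero. This covers all smooth projective models of the Hilbert and Siegel modular varieties of dimension at least two, at any level, and of the moduli spaces of polarized K3 surfaces.

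At a cusp, the Higgs field is forced to vanish by a lack of positivity of the cotangent bundle. One might expect this to be the only way in which the conjecture can hold in general type. Quotients by reflections show that it is not. In Theorem \ref{example} we construct \emph{simply connected Higgs varieties with nef and big cotangent bundle} in every dimension $n\ge4$.

We do not decide whether $\Gamma\bs\cD$ is a Higgs variety when $\Gamma$ is cocompact and torsion-free. In that case we only prove Theorem \ref{orbit}.

The closest earlier work is that of He, Liu and Mok \cite{HLM}. They used Mok's Finsler metric rigidity theorem \cite{Mok04} to show that every Higgs field on such a compact quotient is nilpotent. Proposition \ref{rigid} below is a version of Mok's theorem for singular metrics, and the use of ergodicity to prove such statements goes back to him. What we add is that curve semistability produces singular metrics to which it applies. That kernels of Higgs fields are seminegative is a familiar principle in Hodge theory \cite{Zuo}.

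\bigskip\section{Curve semistable Higgs bundles}

All varieties are complex, manifolds are connected, and $G$ is a connected reductive group. A principal Higgs $G$-bundle on a projective manifold $Y$ is a pair $\fE=(E,\phi)$, where $E$ is a principal $G$-bundle and $\phi\colon T_Y\to\Ad(E)$ satisfies $[\phi(v),\phi(w)]=0$ for all tangent vectors $v,w$ at the same point. For Higgs vector bundles we write $\fV=(V,\theta)$. The pullback by a morphism $f$ has Higgs field $\phi\circ df$. We refer to \cite{BG} for semistability.

\begin{defin}
$\fE$ is \emph{curve semistable} if $f^*\fE$ is semistable for every morphism $f\colon C\to Y$ from a smooth projective curve. A Higgs vector bundle is \emph{curve flat} if it is curve semistable and its determinant is numerically trivial.
\end{defin}

Both properties are preserved by pullback. We work with this definition throughout, and make no use of base change for Higgs Grassmannians (cf.\ \cite[Rem.~1.2]{Hu}). The following is a consequence of \cite[Lemma 4.3]{BG}, applied on each curve.

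\begin{lemma}\label{assoc}
Let $\fE$ be curve semistable, and let $W$ be a representation of $G$ on which the centre acts trivially. Then the associated Higgs vector bundle is curve flat.
\end{lemma}

\begin{lemma}\label{descent}
Let $\sigma\colon Y'\to Y$ be a composition of blow-ups with smooth centres. Every curve flat Higgs bundle $(V',\theta')$ on $Y'$ is the pullback of a curve flat Higgs bundle $(V,\theta)$ on $Y$, with $V=\sigma_*V'$.
\end{lemma}

\begin{proof}
It is enough to treat one blow-up. On $\PP^1$ the maximal destabilizing subbundle of a vector bundle is invariant under any Higgs field. So $V'$ is trivial on every line in a fibre of $\sigma$, and hence on every fibre \cite[Ch.~I, Thm.~3.2.1]{OSS}. By Ishimura's theorem \cite{Is}, $V=\sigma_*V'$ is then locally free and $\sigma^*V\simeq V'$.

The Higgs field is defined on $V$ outside a subset of codimension at least two. Therefore it extends to a Higgs field $\theta$, and $\sigma^*\theta=\theta'$ by continuity. Any morphism from a curve to $Y$ lifts to $Y'$ after a finite cover, and a destabilizing Higgs subbundle would remain so on the cover. Hence $(V,\theta)$ is curve flat.
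\end{proof}

\begin{defin}
A \emph{psh norm} on a line bundle $M$ over a complex manifold is a function $F\ge0$ on the total space of $M$, not identically zero, such that $F(cm)=|c|F(m)$ for $c\in\C$ and $\log F$ is plurisubharmonic.
\end{defin}

Thus a psh norm is the dual of a singular metric on $M^{-1}$ with semipositive curvature. It may vanish on some fibres, but not over a nonempty open set.

\begin{lemma}\label{minorant}
Let $(V,\theta)$ be curve flat on $Y$, and fix a smooth Hermitian metric $|\cdot|$ on $V$. Let $p\colon Z\to Y$ be a morphism of projective manifolds, $M$ a line bundle on $Z$, and $s\colon M\to p^*V$ a nonzero morphism whose image is killed by all the endomorphisms $\theta(w)$, $w\in T_Y$. Then $M$ has a psh norm $F$ with $F(m)\le|s(m)|$ for all $m$.
\end{lemma}

\begin{proof}
Choose a projective birational morphism $\sigma\colon Z'\to Z$, with $Z'$ smooth, such that $\sigma^*s$ factors through a line subbundle $M'\subset\sigma^*p^*V$. As $M'$ is killed by the Higgs field, its pullback to any curve is a Higgs subbundle of a semistable Higgs bundle of degree zero. So $M'^{-1}$ is nef.

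A nef line bundle has a singular metric with semipositive curvature \cite{Dem}, so $M'$ has a psh norm $F'$. By upper semicontinuity and compactness we may scale it so that $F'\le|\cdot|$. Then $F'\circ s$ is a psh norm on $M$ over the open set where $\sigma$ is an isomorphism, and it is bounded by the continuous function $|s|$. It therefore extends to a psh norm over $Z$ with the same bound.
\end{proof}

\bigskip\section{Characteristic vectors}\label{char}

From now on $\cD=\cD_1\times\dots\times\cD_k$ is a bounded symmetric domain of rank at least two, with irreducible factors $\cD_i$. We set $A=\Aut(\cD)^0$ and denote the Bergman norm by $\|\cdot\|$. In this section $\Gamma\subset A$ is a torsion-free irreducible lattice and $X=\Gamma\bs\cD$. Standard facts about these spaces may be found in \cite{Mok89}.

The tangent bundle splits as $T_X=T_1\oplus\dots\oplus T_k$. A nonzero vector of $T_i$ is \emph{characteristic} if it is a highest weight vector of the isotropy representation, for some choice of Borel subalgebra of the complexified isotropy algebra. The characteristic vectors span each fibre of $T_i$. On $\cD$, those of a given length form one orbit of $A$. Their directions form a holomorphic bundle of projective manifolds
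$$\pi\colon\cS_i\to X,\qquad \cS_i\subset\PP(T_X).$$
Here $\PP$ denotes the space of lines, and $\cO(-1)$ will be its tautological line bundle.

Fix $i$. By the polydisc theorem there is a totally geodesic holomorphic embedding $j\colon\DD\times\DD\to\cD$ of the bidisc such that $\alpha_0=dj_{(0,0)}(\partial/\partial z_1)$ is a characteristic vector of the $i$-th factor. It is equivariant for a homomorphism $SU(1,1)\times SU(1,1)\to A$ with finite kernel. Let $H\subset A$ be the image of the second factor. The map $a(z)=dj_{(0,z)}(\partial/\partial z_1)$ is holomorphic, and
\begin{equation}\label{leaf}
a(h\cdot0)=h\cdot\alpha_0\qquad\text{for all } h\in H.
\end{equation}

\begin{prop}\label{rigid}
Let $F$ be a psh norm on $\cO(-1)$ over $\cS_i$. Assume that the function $u(\Gamma g)=F(g\cdot\alpha_0)$ lies in $L^2(\Gamma\bs A)$. Then $F=c\,\|\cdot\|$ for a constant $c>0$.
\end{prop}

If $X$ is compact, $u$ is bounded, so the assumption is automatic.

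\begin{proof}
Let $\mu$ be a compactly supported probability measure on $H$ which is left invariant under the stabilizer of $0\in\DD$ and whose support contains a neighbourhood of the identity. For $g\in A$ the function $z\mapsto F(g\cdot a(z))$ is subharmonic. By \eqref{leaf} and the mean value inequality,
$$0\le u(\Gamma g)\le\int_H u(\Gamma gh)\,d\mu(h).$$
Let $R$ be the unitary representation of $A$ on $L^2(\Gamma\bs A)$. Multiplying by $u$ and integrating, we obtain
$$\|u\|_2^2\le\int_H\langle R(h)u,u\rangle\,d\mu(h).$$
By the Cauchy--Schwarz inequality, $R(h)u=u$ for all $h$ in the support of $\mu$, and hence for all $h\in H$.

Moore's theorem \cite[Thm.~2.2.6]{Zi} says that a closed noncompact subgroup of $A$ acts ergodically on $\Gamma\bs A$ when $\Gamma$ is irreducible. So $F=c\,\|\cdot\|$ almost everywhere. A plurisubharmonic function is the limit of its averages over small balls, so the equality holds everywhere. Finally $c>0$, because $F\not\equiv0$.
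\end{proof}

\bigskip\section{The compact case}

\begin{thm}\label{orbit}
Let $X=\Gamma\bs\cD$ be as in Section \ref{char}, and assume that $X$ is compact. Let $\fE=(E,\phi)$ be a curve semistable principal Higgs $G$-bundle on $X$. For each $i$ there is a nilpotent orbit $O_i\subset\g$ such that $\phi(\alpha)\in O_i$ for every characteristic vector $\alpha\in T_i$, at every point of $X$.
\end{thm}

\begin{proof}
By a \emph{covariant} we mean a $G$-equivariant homogeneous polynomial map $P\colon\g\to W$ of degree $d\ge1$, where the centre of $G$ acts trivially on $W$. Let $(V,\theta)$ be the Higgs bundle associated with $W$; it is curve flat by Lemma \ref{assoc}. The formula $s(\alpha^{\otimes d})=P(\phi(\alpha))$ defines a morphism $s\colon\cO(-d)\to\pi^*V$ on $\cS_i$. Differentiating the equivariance of $P$ gives
$$\theta(w)\,P(\phi(\alpha))=dP_{\phi(\alpha)}\bigl([\phi(w),\phi(\alpha)]\bigr)=0$$
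for every tangent vector $w$.

Suppose that $s\ne0$. Lemma \ref{minorant} gives a psh norm $F\le|s|$ on $\cO(-d)$. Applying Proposition \ref{rigid} to $\alpha\mapsto F(\alpha^{\otimes d})^{1/d}$, we find $|P(\phi(\alpha))|\ge c\,\|\alpha\|^d$ with $c>0$. Thus:
\begin{equation}\label{dich}
\text{$P(\phi(\alpha))$ vanishes either everywhere or nowhere on $\cS_i$.}
\end{equation}

If $P$ is an invariant polynomial, the second case cannot occur. Indeed $|P(\phi(\alpha))|^{1/d}$ would be a psh norm with pluriharmonic logarithm off the zero section. By Proposition \ref{rigid} it would be a multiple of $\|\alpha\|$, whereas $\log\|dj_{(z,0)}(\partial/\partial z_1)\|$ is strictly subharmonic in $z$. So all homogeneous invariants of positive degree vanish on $\phi(\alpha)$, and $\phi(\alpha)$ is nilpotent.

The closure of a nilpotent orbit is a $G$-stable cone, so it is the common zero set of a family of covariants. By \eqref{dich}, if it contains one of the elements $\phi(\alpha)$, it contains all of them. Hence their orbits have the same closure, and so coincide.
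\end{proof}

\begin{corol}\label{jordan}
If $(V,\theta)$ is a curve flat Higgs bundle on $X$, then $\theta(\alpha)$ is nilpotent and its Jordan type is the same for all characteristic vectors $\alpha\in T_i$. In particular, if $\theta(\alpha)=0$ for one such vector, then $\theta$ vanishes on $T_i$.
\end{corol}

\begin{remark}
The nilpotency was already known \cite{HLM}. The content of Theorem \ref{orbit} is that the orbit never degenerates.
\end{remark}

\bigskip\section{The noncompact case}

Assume now that $\Gamma$ is not cocompact. By Margulis' theorem \cite{Ma} it is an arithmetic subgroup of a $\Q$-simple group whose group of real points has identity component $A$. In this section we assume that $\Gamma$ is neat. Let $\bar X$ be a smooth projective toroidal compactification of $X$ with normal crossing boundary \cite{AMRT}, and let $\omega$ be a K\"ahler form on $\bar X$.

\begin{lemma}\label{cusp}
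For each $i$ the following hold.
\begin{enumerate}
\item[(i)] The function $\Gamma g\mapsto|g\cdot\alpha_0|_\omega$ lies in $L^2(\Gamma\bs A)$.
\item[(ii)] The infimum of $|\alpha|_\omega/\|\alpha\|$ over the characteristic vectors $\alpha\in T_i$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega_B$ be the Bergman form and $n=\dim X$. The square of our function is bounded by a multiple of the trace of $\omega$ with respect to $\omega_B$. So it is enough that $\int_X\omega\wedge\omega_B^{n-1}$ be finite. This holds because $\omega_B$ has at most Poincar\'e growth along the boundary \cite{Mum}.

(ii) We use the description of $\bar X$ in \cite[Ch.~III]{AMRT}. Choose a proper rational boundary component $B$. Let $P$ be its parabolic subgroup and $U$ the centre of the unipotent radical of $P$. Then
$$\cD=\{(z,w,t)\in U_\C\times\C^l\times B\ :\ \operatorname{Im}z-h_t(w,w)\in\mathcal C\},$$
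where $\mathcal C\subset U$ is an open cone, $h_t$ is real bilinear, and $U$ acts by translations in $z$.

Since $P$ is a proper rational parabolic subgroup of a $\Q$-simple group, it is proper in each real simple factor. Choose a minimal real parabolic subgroup inside $P$. Then $U$ contains the root group of the highest restricted root of the $i$-th factor. This is a line $\R e$. It lies in the copy of $SU(1,1)$ acting on a disc with characteristic tangent vectors, so the constant vector field $\partial_e$ is characteristic at some point. The minimal parabolic subgroup normalizes $\R e$ and is transitive on $\cD$. Hence $\partial_e$ is characteristic everywhere.

Take a cone of maximal dimension in the fan attached to $B$. It is spanned by a basis $e_1,\dots,e_m$ of $U\cap\Gamma$. Write $z=\sum z_je_j$ and $q_j=\exp(2\pi\sqrt{-1}\,z_j)$, and fix $t_0\in B$. In the coordinates $(q,w,t)$ the map to $X$ extends holomorphically, with values in $\bar X$, to a neighbourhood of $(0,0,t_0)$.

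Consider the points $x_s=(\sqrt{-1}\,s\sum e_j,0,t_0)$ as $s\to\infty$. The field $\partial_e$ is a constant linear combination of the fields $q_j\,\partial/\partial q_j$, so that $|\partial_e(x_s)|_\omega=O(e^{-2\pi s})$. On the other hand $(z,w,t)\mapsto(sz,\sqrt s\,w,t)$ is an automorphism of $\cD$, which gives $\|\partial_e(x_s)\|=\|\partial_e(x_1)\|/s$. The ratio tends to zero.
\end{proof}

\begin{thm}\label{noncompact}
Every curve flat Higgs bundle $(V,\theta)$ on $\bar X$ has $\theta=0$.
\end{thm}

\begin{proof}
The subvariety $\cS_i\subset\PP(T_X)$ is algebraic. Indeed it is cut out by morphisms of homogeneous bundles, and these extend to Mumford's canonical extensions, that of $T_X$ being the logarithmic tangent bundle \cite{Mum}. Let $\bar\cS_i$ be a resolution of the closure of $\cS_i$ in $\PP(T_{\bar X})$ which is an isomorphism over $\cS_i$.

On $\bar\cS_i$ the map $\alpha\mapsto\theta(\alpha)$ is a morphism from $\cO(-1)$ to the pullback of the curve flat Higgs bundle $\End(V)$. Its image is killed by the Higgs field of $\End(V)$, since the endomorphisms $\theta(w)$ commute. If it is nonzero, Lemma \ref{minorant} gives a psh norm $F$ with
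$$F(\alpha)\le|\theta(\alpha)|\le C\,|\alpha|_\omega.$$
By Lemma \ref{cusp}(i) and Proposition \ref{rigid} we have $F=c\,\|\cdot\|$ on $\cS_i$ with $c>0$. This contradicts Lemma \ref{cusp}(ii). So $\theta$ vanishes on all characteristic vectors of all factors, and these span $T_X$.
\end{proof}

\bigskip\section{Lattices with torsion}

A fixed point will impose a linear relation among the values of the Higgs field. Usually this makes the field vanish on a characteristic vector, and Corollary \ref{jordan} applies at once. For reflections it does not, and a further argument is needed. We give that argument first.

Let $b$ be a real symmetric bilinear form of signature $(2,m)$, with $m\ge3$. The domain of type $IV_m$ is a connected component of
$$\{[x]\in\PP^{m+1}\ :\ b(x,x)=0,\ b(x,\bar x)>0\}.$$
Let $Z$ be a compact quotient of it by a torsion-free lattice in $SO(2,m)^0$. The tautological bundle of $\PP^{m+1}$ induces an ample line bundle $L$ on $Z$, and we put $\lambda=c_1(L)$. We have $T_Z=L^{-1}\otimes(L^\perp/L)$, so $b$ induces a nondegenerate quadratic form $q$ on $T_Z$ with values in $L^{-2}$. The characteristic vectors are the nonzero isotropic ones. Thus $\cS\subset\PP(T_Z)$ is a divisor of class $2\xi-2\pi^*\lambda$, where $\xi=c_1(\cO(1))$. The class $\xi$ is nef, as the Bergman metric has nonpositive bisectional curvature.

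The bundles $L$, $L^\perp/L$ and $L^{-1}$ are the graded pieces of a flat bundle of rank $m+2$. Therefore $c(T_Z)=(1-\lambda)^{m+2}/(1-2\lambda)$ in real cohomology. For $\pi\colon\cS\to Z$ it follows that $\sum_r\pi_*\xi^{m-2+r}=2(1-2\lambda)/(1-\lambda)^{m+1}$, that is,
\begin{equation}\label{push}
\pi_*\xi^{m-2+r}=2\binom{m+r}{r}\frac{m-r}{m+r}\,\lambda^r,\qquad 0\le r\le m.
\end{equation}
The coefficient is positive for $r<m$ and zero for $r=m$.

\begin{prop}\label{constant}
Let $(V,\theta)$ be a curve flat Higgs bundle on $Z$. If the endomorphisms $\theta(w)$ are nilpotent and have the same Jordan type for all nonzero $w\in T_Z$, then $\theta=0$.
\end{prop}

\begin{proof}
\emph{Step 1: a filtration.} On $\cS$ consider the morphism $N\colon\pi^*V\to\pi^*V\otimes\cO(1)$ given by $\theta(\alpha)$. Its powers have constant rank. Let $K_r$ and $I_r$ be the kernel and the image of $N^r$, both regarded as subbundles of $\pi^*V$. We call a subbundle \emph{invariant} if it is preserved by every $\theta(w)$. The invariant subbundles
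$$K_{r-1}+(K_r\cap I_t),\qquad r\ge1,\ t\ge0,$$
form a filtration of $\pi^*V$. Up to a twist, a power of $N$ identifies each graded piece with one of the bundles $(K_1\cap I_{r-1})/(K_1\cap I_r)$.

We claim that every $\theta(w)$ acts as zero on these bundles. At a point of $\cS$ take $x\in\ker\theta(\alpha)^r$. As $\theta(\alpha+\epsilon w)^r$ has constant rank for small $\epsilon$, we can extend $x$ to a holomorphic family $x(\epsilon)$ in its kernel. Differentiation at $\epsilon=0$ gives
$$r\,\theta(w)\,\theta(\alpha)^{r-1}x=-\theta(\alpha)^rx'(0).$$
Since $N^{r-1}K_r=K_1\cap I_{r-1}$, the claim follows.

\emph{Step 2: positivity.} If $S\subset\pi^*V$ is an invariant subbundle, then $(\det S)^{-1}$ is nef by curve semistability. Let $S\subset S'$ be consecutive terms of the filtration and put $Q=S'/S$. After pullback to a curve, the inverse image in $S'$ of any line subbundle $M\subset Q$ is invariant by Step 1. So $\deg M+\deg S\le0$, and therefore the vector bundle
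$$Q^\dagger=Q^*\otimes(\det S)^{-1}$$
is nef.

\emph{Step 3: $V$ is semistable.} For a sheaf $W$ on $\cS$ put $d(W)=c_1(W)\cdot\xi^{2m-3}$. By \eqref{push}, $d(\cO(1))=0$. By Step 2, $d\le0$ on invariant subbundles. The isomorphism $\pi^*V/K_r\simeq I_r\otimes\cO(r)$ gives $d(K_r)+d(I_r)=0$, so both terms vanish. Now
$$d(S_1+S_2)+d(S_1\cap S_2)=d(S_1)+d(S_2),$$
and the sums and intersections that occur in our filtration are invariant subbundles. Hence $d$ vanishes on all terms of the filtration.

A subsheaf of the dual of a nef bundle has nonpositive degree on general complete intersection curves. Since $\xi$ is a limit of ample classes, such a subsheaf has $d\le0$. By Step 2 and the equality $d(S)=0$, we get $d\le0$ on all subsheaves of the graded pieces $Q$, and so on all subsheaves of $\pi^*V$. By \eqref{push}, $V$ is $\lambda$-semistable as an ordinary vector bundle.

\emph{Step 4: the second Chern class.} On real divisor classes of $\cS$ put $(x,y)=x\cdot y\cdot\xi^{2m-4}$. By the Hodge index theorem this form has at most one positive eigenvalue. By \eqref{push}, $(\xi,\xi)=0$ and $(\xi,\pi^*\lambda)>0$.

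Let $x$ be a nef class with $(x,\xi)=0$. If $(x,x)$ were positive, the form would be negative semidefinite on $x^\perp$, and $\xi$ would lie in its radical, which is false. So $(x,x)=0$. Such classes are closed under addition, so the form vanishes on their linear span.

By Steps 2 and 3, both $-c_1(S)$ and $c_1(Q^\dagger)$ are classes of this kind. The inequalities $0\le c_2\le c_1^2$ for nef bundles \cite[Cor.~2.6]{DPS} now give $c_2(Q^\dagger)\cdot\xi^{2m-4}=0$. Hence $\operatorname{ch}_2(Q)\cdot\xi^{2m-4}=0$. Summing over the graded pieces and using \eqref{push}, we obtain $\operatorname{ch}_2(V)\cdot\lambda^{m-2}=0$.

\emph{Step 5: conclusion.} A semistable bundle with $c_1=0$ and $\operatorname{ch}_2\cdot\lambda^{m-2}=0$ is a successive extension of unitary flat bundles \cite[Thm.~2]{Si}, \cite{UY}. So the same is true of $\End(V)$. For a unitary flat bundle $U$, Hodge theory embeds $H^0(Z,U\otimes\Omega^1_Z)$ into the first cohomology of $\pi_1(Z)$ with coefficients in the monodromy of $U$. This group is zero, because a lattice in $SO(2,m)^0$ has property (T) for $m\ge3$ \cite{BHV}. Hence $H^0(Z,\End(V)\otimes\Omega_Z^1)=0$.
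\end{proof}

A lattice $\Gamma\subset\Aut(\cD)$ is called irreducible if $\Gamma\cap A$ is. We consider two kinds of torsion.
\begin{enumerate}
\item[(T1)] $\Gamma\cap A$ contains an element of finite order greater than two; or it contains an element of order two, and the complexified Lie algebra of $A$ is simply laced.
\item[(T2)] $\cD$ is of type $IV_n$ with $n\ge4$, and $\Gamma$ is not torsion-free.
\end{enumerate}

\begin{thm}\label{torsion}
Let $\Gamma\subset\Aut(\cD)$ be a cocompact irreducible lattice satisfying {\rm(T1)} or {\rm(T2)}. Let $Y$ be a projective manifold with a dominant rational map $\Gamma\bs\cD\dashrightarrow Y$. Then every curve flat Higgs bundle $\fV$ on $Y$ has zero Higgs field.
\end{thm}

\begin{proof}
Choose a torsion-free subgroup $\Gamma'\subset\Gamma\cap A$ which is normal and of finite index in $\Gamma$. Put $X=\Gamma'\bs\cD$. We resolve $X\dashrightarrow Y$ by a sequence $\sigma\colon\tilde X\to X$ of blow-ups with smooth $\Gamma/\Gamma'$-invariant centres, obtaining an invariant morphism $f\colon\tilde X\to Y$. By Lemma \ref{descent}, $f^*\fV$ descends to an equivariant curve flat Higgs bundle $(V,\theta)$ on $X$. As $f$ is generically submersive, it is enough to prove that $\theta=0$.

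Let $\gamma\in\Gamma/\Gamma'$ fix a point $x\in X$. An automorphism of a projective space has a fixed point, so $\gamma$ fixes a point of $\tilde X$ over $x$. There it acts trivially on the fibre of $f^*\fV$. Hence it acts trivially on $V_x$, and the equivariance of $\theta$ reads
\begin{equation}\label{inv}
\theta(d\gamma(v))=\theta(v)\qquad\text{for all }v\in T_xX.
\end{equation}
In particular, $\theta$ kills the eigenvectors of $d\gamma$ with eigenvalue different from $1$. Every element of finite order of $\Gamma$ fixes a point of $\cD$, so this applies to it.

Assume (T1), and let $\gamma$ be the element in question. As $\Gamma$ is irreducible, $\Gamma\cap A$ projects injectively to each simple factor of $A$. So each component $\gamma_i$ has the same order as $\gamma$. It lies in a compact maximal torus, for which the fibre of $T_i$ is a sum of root spaces. The root vectors of the long roots are characteristic, all roots being long in the simply laced case.

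Suppose that $\gamma_i$ fixes all these long root vectors. In the simply laced case this gives $\gamma_i=1$. In the remaining types $B$ and $C$, each short root occurring in $T_i$ is half the sum of two long ones, and we get $\gamma_i^2=1$. Both conclusions contradict (T1). So $\theta$ kills a characteristic vector of each $T_i$, and $\theta=0$ by Corollary \ref{jordan}.

Assume (T2). Since $A$ has index at most two in $\Aut(\cD)$, by the previous case we may assume that $\Gamma$ contains an involution $\gamma$. At a fixed point $x$ its differential multiplies $q$ by $\pm1$. If the sign is negative, both eigenspaces are isotropic. If the $(-1)$-eigenspace has dimension at least two, it contains a nonzero isotropic vector. In either case we conclude by \eqref{inv} and Corollary \ref{jordan}.

Otherwise $\gamma$ is a reflection. The component $Z$ through $x$ of its fixed locus in $X$ is then a compact quotient of the domain of type $IV_{n-1}$. At each $z\in Z$ we have a $q$-orthogonal decomposition $T_zX=T_zZ\oplus\C\nu$ with $q(\nu)\ne0$, and $\theta(\nu)=0$ by \eqref{inv}. For any nonzero $w\in T_zZ$ there is a scalar $c$ such that $w+c\nu$ is isotropic, and
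$$\theta(w)=\theta(w+c\nu).$$
By Corollary \ref{jordan} all these endomorphisms are nilpotent with the same Jordan type. Proposition \ref{constant}, applied on a finite \'etale cover of $Z$, shows that they are zero. So $\theta$ kills a characteristic vector, and $\theta=0$.
\end{proof}

\bigskip\section{Higgs varieties of general type}

We can now prove the main result.

\begin{thm}\label{main}
Let $\cD$ be a bounded symmetric domain of rank at least two. Let $\Gamma\subset\Aut(\cD)$ be an irreducible lattice which is not cocompact, or satisfies {\rm(T1)} or {\rm(T2)}. Let $Y$ be a polarized projective manifold with a dominant rational map $\Gamma\bs\cD\dashrightarrow Y$. Then $\pi_1(Y)$ is finite, and for any principal Higgs $G$-bundle $\fE=(E,\phi)$ on $Y$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\fE$ is curve semistable;
\item[(ii)] $\fE$ is semistable and $c_2(\Ad(E))=0$ in $H^4(Y,\R)$;
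\item[(iii)] $\phi=0$, and $\Ad(E)$ is trivial on the universal cover of $Y$.
\end{enumerate}
In particular, $Y$ is a Higgs variety.
\end{thm}

\begin{proof}
Every curve flat Higgs bundle on $Y$ has zero Higgs field. For cocompact $\Gamma$ this is Theorem \ref{torsion}. Otherwise we replace $\Gamma$ by a neat subgroup of finite index in $\Gamma\cap A$, resolve the dominant map $\bar X\dashrightarrow Y$ by blow-ups with smooth centres, and apply Lemma \ref{descent} and Theorem \ref{noncompact}.

The finiteness of $\pi_1(Y)$ is a well-known consequence of Margulis' normal subgroup theorem \cite{Ma}, by which every nontrivial normal subgroup of $\Gamma$ has finite index. In the noncompact case $\pi_1(\bar X)$ is a quotient of $\Gamma$ in which a nontrivial unipotent element dies. In the compact case $\pi_1(\Gamma\bs\cD)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with fixed points \cite{Ar}, and resolving quotient singularities does not change it \cite[Thm.~7.8]{Ko}. In both cases the group is finite, and its image in $\pi_1(Y)$ has finite index.

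Assume (i). By Lemma \ref{assoc} the Higgs bundle $\Ad(\fE)$ is curve flat, so $\phi$ takes values in the centre of $\g$. Any holomorphic $1$-form is the Higgs field of a curve flat Higgs bundle with underlying bundle $\cO_Y$, and is therefore zero. So $\phi=0$. Now $\Ad(E)$ is semistable of degree zero on all curves as an ordinary bundle, that is, it is numerically flat. By \cite[Thm.~1.18]{DPS} it is a successive extension of unitary flat bundles. On the universal cover, a simply connected projective manifold, these are trivial and the extensions split. This proves (iii).

Condition (iii) implies that $\Ad(E)$ is semistable with vanishing real Chern classes, and this gives (ii) by \cite[Lemma 4.3]{BG}. That (ii) implies (i) is \cite[Thm.~4.7]{BG}.
\end{proof}

The same argument describes the Tannakian category that underlies the Higgs fundamental group scheme of \cite{BBG}.

\begin{corol}
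For $Y$ as in Theorem \ref{main}, the tensor category of curve flat Higgs bundles on $Y$ is equivalent to the category of finite-dimensional representations of the finite group $\pi_1(Y)$.
\end{corol}

\begin{proof}
As above, a curve flat Higgs bundle has zero Higgs field and is trivial on the universal cover. It is therefore associated with the representation of $\pi_1(Y)$ on the sections of its pullback. Conversely, every representation gives a curve flat bundle, and morphisms correspond.
\end{proof}

\begin{remark}
Every irreducible lattice that is not cocompact has subgroups of finite index whose quotients are of general type \cite[Ch.~IV]{AMRT}. So each such commensurability class yields Higgs varieties of general type.

Irreducibility cannot be dropped. If $\Sigma$ is a smooth plane quintic and $p\in\Sigma$, then $(\Sigma\smallsetminus\{p\})^2$ is a noncompact quotient of the bidisc of finite volume. It dominates the symmetric square of $\Sigma$, where Huang's counterexample lives.
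\end{remark}

Finally we construct the examples with nef cotangent bundle. As usual, $\Omega^1_Y$ is called big if $\cO(1)$ is big on $\PP(T_Y)$. Totally geodesic divisors of the kind we use appear in Toledo's work \cite{To}, and reflection quotients have been used for a different purpose in \cite{HW}. The use of a wide tubular neighbourhood to obtain positivity follows Hwang and To \cite{HT}.

\begin{thm}\label{example}
For every $n\ge4$ there is a simply connected projective manifold $Y$ of dimension $n$, with ample canonical bundle and with nef and big cotangent bundle, on which every curve flat Higgs bundle is trivial with zero Higgs field. In particular, $Y$ is a Higgs variety.
\end{thm}

\begin{proof}
\emph{Step 1: the quotient.} Let $b$ be the bilinear form over $\Z[\sqrt2]$ with
$$b(x,x)=\sqrt2\,(x_0^2+x_1^2)-x_2^2-\dots-x_{n+1}^2.$$
It has signature $(2,n)$ and its Galois conjugate is definite. So $O(b,\Z[\sqrt2])$ is a cocompact lattice in $O(2,n)$. Let $\cD$ be the associated domain of type $IV_n$. For a prime $p>2n+2$, let $\Gamma_p$ be the intersection of the principal congruence subgroup of level $p$ with $SO(2,n)^0$. It is torsion-free and normalized by the reflection $\tau$ that changes the sign of $x_{n+1}$. Put
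$$\Gamma=\Gamma_p\rtimes\langle\tau\rangle,\qquad X=\Gamma_p\bs\cD,\qquad Y_0=\Gamma\bs\cD=X/\langle\tau\rangle.$$

A nontrivial element of finite order of $\Gamma$ is an involution congruent to $\tau$ modulo $p$. Its trace is an integer of absolute value at most $n+2$ which is congruent to $n$, so it equals $n$. Thus the element is the reflection $r_v$ in a real vector $v$. As it preserves $\cD$, we may normalize $b(v,v)=-1$. It fixes the mirror $\cD_v=\cD\cap v^\perp$. Consequently the fixed locus of $\tau$ in $X$ is a smooth divisor $Z$, the quotient $Y_0$ is smooth, and $f\colon X\to Y_0$ is a double cover ramified along $Z$.

Given $R>0$, for large $p$ distinct mirrors are at distance greater than $2R$. Otherwise some product $r_vr_w\in\Gamma_p\smallsetminus\{1\}$ would move a point by at most $4R$. But a cocompact lattice has only finitely many conjugacy classes of such elements, and each nontrivial one meets $\Gamma_p$ for only finitely many $p$.

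\emph{Step 2: $\lambda-[Z]$ is ample for large $p$.} We normalize $dd^c$ so that $dd^c\log|z|^2$ is the Dirac mass, and represent $\lambda$ by the K\"ahler form $-dd^c\log b(x,\bar x)$. The function
$$\psi_v=\log\frac{|b(x,v)|^2}{b(x,\bar x)}$$
satisfies $dd^c\psi_v=[\cD_v]+\lambda$. For a suitable scaling of the metric, $e^{\psi_v}=\frac12\sinh^2t$, where $t$ is the distance to $\cD_v$. To see this, evaluate at the point $x=(\cosh t\,e_0+\sinh t\,v)+\sqrt{-1}\,e_1$ of a normal geodesic, where $e_0,e_1\in v^\perp$ are orthonormal. It follows that $d\psi_v\wedge d^c\psi_v\le C\lambda$ on $\{\psi_v\ge0\}$, with $C$ independent of $v$ and $p$.

Choose $T>0$ and a smooth function $\chi$ on $\R$ such that
$$\chi'=1\text{ on }(-\infty,0],\qquad\chi=0\text{ on }[T,\infty),\qquad\chi'\ge0,\qquad\chi''\ge-\frac1{2C}.$$
For large $p$ the functions $\chi(\psi_v)$ attached to distinct mirrors have disjoint supports. Their sum descends to a function $\Psi$ on $X$ with $dd^c\Psi=[Z]+\beta$. Here $\beta$ is a smooth closed form, which is locally zero or equal to
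$$\chi'(\psi_v)\,\lambda+\chi''(\psi_v)\,d\psi_v\wedge d^c\psi_v\ge-\tfrac12\lambda.$$
So $\lambda-[Z]$ is represented by the K\"ahler form $\lambda+\beta$. In particular $f^*K_{Y_0}$, whose class is $n\lambda-[Z]$, is ample.

\emph{Step 3: the cotangent bundle.} Let $\pi'\colon\PP'=\PP(f^*T_{Y_0})\to X$, and let $\xi'$ be the class of $\cO(1)$ on $\PP'$. Along $Z$ the kernel of $df$ is the normal line, which is not isotropic. So $df$ induces a morphism $g\colon\cS\to\PP'$ with $g^*\xi'=\xi$.

Let $s$ be the section of $\cO_X(Z)$ that defines $Z$. Since $\Omega^1_X(-Z)\subset f^*\Omega^1_{Y_0}$, the product $s^2q$ is a quadratic form on $f^*T_{Y_0}$ with values in $L^{-2}(2Z)$. Let $\cS'\subset\PP'$ be its zero divisor. Then
\begin{equation}\label{decomp}
2\xi'=[\cS']+2\,\pi'^*(\lambda-[Z]).
\end{equation}

Near a point of $Z$ choose coordinates in which $\tau$ changes the sign of $z_1$ only, so that $y_1=z_1^2,z_2,\dots,z_n$ are coordinates on $Y_0$. Along $Z$ the form $z_1^2q$ is a nonzero multiple of $dy_1^2$. Hence no component of $\cS'$ lies over $Z$, and so $\cS'=g(\cS)$ as a set. As $\xi$ is nef, $\xi'$ has nonnegative degree on all curves in $\cS'$. On all other curves its degree is nonnegative by \eqref{decomp} and Step 2. Thus $\xi'$ is nef.

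For large $l$ the class $\xi'+l\,\pi'^*(\lambda-[Z])$ is ample. By \eqref{decomp}, $(l+1)\xi'$ is the sum of this class and an effective one, so $\xi'$ is big. Since $f$ is finite, $\Omega^1_{Y_0}$ is nef and big.

\emph{Step 4: conclusion.} The lattice $\Gamma$ satisfies (T2), so $\pi_1(Y_0)$ is finite by Theorem \ref{main}. Let $Y$ be the universal cover of $Y_0$; it has the same positivity properties. By \cite{Ar}, $Y$ is the quotient of $\cD$ by the subgroup of $\Gamma$ generated by the reflections. This subgroup has finite index and again satisfies (T2). By Theorem \ref{main} and its corollary, $Y$ has the required properties.
\end{proof}

\begin{remark}
The nefness of $\Omega^1_{Y_0}$ does not come from a Hermitian metric. Suppose that $h$ is a Hermitian metric on $T_{Y_0}$ with Griffiths seminegative curvature, and write $h(v)$ for the squared length of $df(v)$. By Proposition \ref{rigid}, $h(\alpha)=c\,\|\alpha\|^2$ on isotropic vectors, with $c>0$. At a point of $Z$ take real orthonormal vectors $\nu,e_1,e_2$, with $\nu$ normal to $Z$. Then $h(e_j)=h(e_j+\sqrt{-1}\,\nu)=2c$, while $h(e_1\pm\sqrt{-1}\,e_2)=2c$ as well. This contradicts the parallelogram law. So there is no conflict between the ramified map $X\to Y_0$ and Mok's Hermitian rigidity theorem \cite{Mok89}.
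\end{remark}

\end{document}
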